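\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[Convolutions of exponential densities]
{A short proof of the Baraniewicz--Kaleta estimates for convolutions of exponential densities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baraniewicz and Kaleta estimated the convolution powers and the compound Poisson densities of
$f(x)=e^{-m|x|}|x|^{-\gamma}$ on $\R^d$, $0\leq\gamma<(d+1)/2$, and of its truncation at the origin. We give a
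short proof of their theorem, with the same constants in the upper bounds and no worse constants in the lower
bounds. The lower bounds come from one pointwise comparison of $f$ with a Gaussian kernel. The upper bounds come
from one recursive inequality and one integral over a sphere. A separate short argument shows that the exponents
on the two sides can be taken equal, as they conjectured.

\medskip
\noindent
\emph{Key-words}: convolution power, radial decreasing density, compound Poisson measure, Dirichlet integral,
Wright function.

\medskip
\noindent
2020 \emph{MS Classification}: 60E05, 60G50, 60G51.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The problem and an outline of the results}
Let $f\in L^1(\R^d)$, $d\geq1$, be a positive function, and write $f^{n\star}$ for the convolution of $n$ copies
of $f$. The compound Poisson measure with jump intensity $\lambda f$, $\lambda>0$, consists of an atom at the
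origin and a part with density
\begin{equation}\label{eq:p}
p_\lambda(x)=e^{-\lambda\norm{f}_1}\sum_{n=1}^\infty\frac{\lambda^n}{n!}f^{n\star}(x).
\end{equation}
If $f$ is radial decreasing and $f^{2\star}/f$ is bounded on $\{|x|\geq1\}$, then $f^{n\star}/f\leq c^{n-1}$
on this set, see Kaleta and Sztonyk \cite{KS17}. The ratio $f^{2\star}/f$ is unbounded for the densities
\begin{equation}\label{eq:f}
f(x)=e^{-m|x|}g(|x|),\qquad g(r)=r^{-\gamma}\ \text{ or }\ g(r)=(1\vee r)^{-\gamma},\qquad
m>0,\quad 0\leq\gamma<\tfrac{d+1}{2}.
\end{equation}
To describe what happens for them, we set
\[
\nu=\frac{d-1}{2},\qquad \rho=\frac{d+1}{2}-\gamma,\qquad
\rho_1=\begin{cases} d-\gamma&\text{if } g(r)=r^{-\gamma},\\ d&\text{if } g(r)=(1\vee r)^{-\gamma},\end{cases}
\qquad b_n(a)=\frac{\Gamma(a)^n}{\Gamma(an)}.
\]
Baraniewicz and Kaleta \cite[Theorem 4.10]{BK} proved that, with explicit $D_1$ and $D_2$,
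\begin{equation}\label{eq:intro}
D_1^{n-1}b_n(\rho_1)\leq\frac{f^{n\star}(x)}{f(x)|x|^{\rho(n-1)}}\leq D_2^{n-1}b_n(\rho)+O(|x|^{-\rho}),
\qquad |x|\geq1,\ n\in\N.
\end{equation}
Their remainder is explicit too, and they obtained two-sided bounds for $p_\lambda$ in terms of the generalized
Bessel function. The complete statement is Theorem \ref{th:main} below. Our aim is to prove it simply, and we use
no result of \cite{BK} in doing so. The note has three parts.

\medskip\noindent
(1) \textsl{Upper estimates.}
Section \ref{sec:general} derives the binomial bound \cite[Theorem 2.2]{BK}, in its full generality, from a single
inequality which holds for all $x$. In Section \ref{sec:upper} we estimate the terms of this bound by one
integration over spheres centred at the origin. We need neither the auxiliary functions $H_n$ of \cite{BK} nor a
subdivision of the domain of integration.

\medskip\noindent
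(2) \textsl{Lower estimates.}
Here the simplification is greatest. In \cite{BK} the lower bound passes through two recursively defined sequences
of functions, separate inductions for small and large arguments, and a uniform estimate of the incomplete beta
function obtained from a hypergeometric series. Section \ref{sec:lower} replaces all this by one observation: in the
directions orthogonal to $x$, the function $f$ dominates a Gaussian. The transversal variables can then be
integrated out exactly, for all $n$ factors at once, and what remains is Dirichlet's integral for $b_n(\rho_1)$.

\medskip\noindent
(3) \textsl{Final estimates and matching exponents.}
In Section \ref{sec:main} we sum the bounds and check that no constant has become worse. This completes the proof.
Section \ref{sec:match} is an independent supplement. It determines $f^{n\star}/f$ up to factors $c^{n-1}$ and
shows that $\rho_1$ may be replaced by $\rho$, which was conjectured in \cite[Section 1]{BK}. For a reader who does
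not need the values of the constants, it is also a second and still shorter proof of Theorem \ref{th:main}.

\subsection*{Earlier work and sources of the ideas}
The behaviour of $f^{n\star}$ and $p_\lambda$ for convolution equivalent densities goes back to Kl\"uppelberg
\cite{Kl89} on the half-line; for $\R^d$ see Kaleta and Ponikowski \cite{KP}. For the densities \eqref{eq:f} we know
of no proof of \eqref{eq:intro} other than the original one. Our upper estimate is a shortening of that proof: the
lens-shaped domain, the use of Pascal's rule, the rescaling of the angle and the beta integral are all from
\cite{BK}. Our lower estimate takes a different route. It is modelled on the classical calculation behind the
semigroup property of parabolic potentials, see Jones \cite{Jones}, with the coordinate along $x$ playing the role
of time.

Section \ref{sec:match} uses two standard devices, exponential tilting and chaining. Large deviation estimates for
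kernels of the form \eqref{eq:p} can be found in Grigor'yan, Kondratiev, Piatnitski and Zhizhina \cite{GKPZ}.
Tilting was combined with a bound on the longest step by Aoun, Ioffe, Ott and Velenik \cite{AIOV}, for lattice walks
whose weights stay summable under the critical tilt.

\section{A general upper estimate}\label{sec:general}

We write $f(r)$ for the value of a radial function $f$ on the sphere of radius $r$. In this section only the
following hypothesis is needed.

\medskip
\begin{itemize}
\item[\textbf{(A)}] The function $f:\R^d\to(0,\infty]$ is integrable and radial decreasing, and for some
$C_1,C_2\geq1$ we have $f(r)\leq C_1f(r+1)$ when $r\geq1$, and $f(r)\leq C_2f(2r)$ when $0\leq r\leq1$.
\end{itemize}
\medskip

\noindent
The densities \eqref{eq:f} satisfy (A) with $C_1=C_2=2^\gamma e^m$. Recall that every $f^{n\star}$ is again radial
decreasing. Indeed, radial decreasing functions are mixtures of indicators of centred balls, and the volume of the
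intersection of two balls decreases with the distance between their centres.

Put $C=C_1\vee C_2$ and $M_2=C\norm{f}_1$, and define
\[
L(x)=\{y:\ |y|<|x|-1,\ |x-y|<|x|-1\},\qquad Tu(x)=\int_{L(x)}f(x-y)u(y)\,dy,\qquad w_i=T^{i-1}f.
\]
The lens $L(x)$ is empty for $|x|\leq2$. In the notation of \cite{BK}, $w_i=fh_i$.

\begin{theorem}\label{th:binomial}
If \textup{(A)} holds, then on $\R^d$
\[
f^{n\star}\leq U_n:=\sum_{i=1}^n\binom ni M_2^{n-i}w_i,\qquad n\in\N.
\]
\end{theorem}

\begin{proof}
Let $\tilde x=x/2$ if $|x|\leq2$, and $\tilde x=x-x/|x|$ otherwise. We first note that
\begin{equation}\label{eq:shift}
w_i(\tilde x)\leq Cw_i(x),\qquad i\in\N.
\end{equation}
For $i=1$ this is (A). For $i\geq2$ it suffices to look at $y\in L(\tilde x)$, which exist only if $|x|>2$. Such $y$
satisfy $|\tilde x-y|>1$ and $|x-y|\leq|\tilde x-y|+1$, so that $y\in L(x)$ and $f(\tilde x-y)\leq C_1f(x-y)$.
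Integrating against $w_{i-1}(y)\,dy$ gives \eqref{eq:shift}.

Whatever $x$ is, each $y\notin L(x)$ has $|y|\geq|\tilde x|$ or $|x-y|\geq|\tilde x|$. By radial monotonicity,
\[
f^{(n+1)\star}(x)\leq\norm{f}_1f^{n\star}(\tilde x)+\norm{f}_1^nf(\tilde x)+Tf^{n\star}(x).
\]
We have $f=U_1$. If $f^{n\star}\leq U_n$, then \eqref{eq:shift} and Pascal's rule give
$f^{(n+1)\star}\leq M_2U_n+M_2^nf+TU_n=U_{n+1}$.
\end{proof}

\section{Estimates for exponential densities}

From now on $f$ is one of the densities \eqref{eq:f}, and $r=|x|$. Since all estimates are radial, we take
$x=(r,0,\dots,0)$.

\subsection{The upper bound for the functions $w_i$}\label{sec:upper}
Let $D_2=1$ if $d=1$. If $d\geq2$, let
\[
D_2=1\vee\Big(\omega\int_0^\infty e^{-m\psi(u)}u^{d-2}\,du\Big),\qquad
\psi(u)=\frac{u^2}{\pi^2\sqrt{1+u^2}},\qquad \omega=\frac{2\pi^\nu}{\Gamma(\nu)}.
\]

\begin{lemma}\label{lem:upper}
For $r>0$ and $i\in\N$ we have $w_i(x)\leq D_2^{i-1}b_i(\rho)\,e^{-mr}r^{\rho i-\nu-1}$.
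\end{lemma}

\begin{proof}
We claim that, for $r>2$ and every Borel function $\varphi\geq0$,
\begin{equation}\label{eq:sphere}
\int_{L(x)}f(x-y)\varphi(|y|)\,dy\leq\frac{D_2}{r^{\nu}}\int_0^r(r-s)^\nu f(r-s)\,s^\nu\varphi(s)\,ds.
\end{equation}
For $d=1$ this is clear, since $L(x)=(1,r-1)$. For $d\geq2$ and $y\in L(x)$, put $s=|y|$ and $t=r-s>1$, and write
the angle between $x$ and $y$ as $\alpha=u\sqrt{t/(rs)}\in[0,\pi]$. Then
$|x-y|^2=t^2+4rs\sin^2(\alpha/2)\geq t^2+4tu^2/\pi^2$, whence
\[
|x-y|-t\geq\frac{4u^2/\pi^2}{1+\sqrt{1+4u^2/(\pi^2t)}}\geq\psi(u)
\qquad\text{and}\qquad f(x-y)\leq f(t)e^{-m\psi(u)}.
\]
The volume element is $\omega s^{d-1}\sin^{d-2}\alpha\,d\alpha\,ds\leq\omega(st/r)^\nu u^{d-2}\,du\,ds$.
Integrating over all $u>0$ gives \eqref{eq:sphere}.

For $i=1$ the lemma says that $g(r)\leq r^{-\gamma}$. Suppose that it holds for $i$. Then $w_{i+1}(x)=0$ for
$r\leq2$, while for $r>2$ we get from \eqref{eq:sphere}
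\[
w_{i+1}(x)\leq D_2^ib_i(\rho)\,e^{-mr}r^{-\nu}\int_0^r(r-s)^{\rho-1}s^{\rho i-1}\,ds
=D_2^ib_{i+1}(\rho)\,e^{-mr}r^{\rho(i+1)-\nu-1}.\qedhere
\]
\end{proof}

\subsection{The lower bound for convolutions}\label{sec:lower}
We use the formula
\begin{equation}\label{eq:nfold}
f^{n\star}(x)=\int f(y_1)\cdots f(y_n)\,dy_1\cdots dy_{n-1},\qquad y_n=x-y_1-\dots-y_{n-1},
\end{equation}
and write points of $\R^d$ as $(t,z)\in\R\times\R^{d-1}$. Let $q_v(z)=(2\pi v)^{-\nu}e^{-|z|^2/(2v)}$ be the
Gaussian density on $\R^{d-1}$, so that $q_v\star q_{v'}=q_{v+v'}$. For $d=1$ the variable $z$ is absent and
$q_v=1$.

\begin{lemma}\label{lem:lower}
For $r\geq1$ and $n\in\N$ we have
\[
\frac{f^{n\star}(x)}{f(x)}\geq\Big(\frac{2\pi}{m+\gamma}\Big)^{\nu(n-1)}b_n(\rho_1)\,r^{\rho(n-1)}.
\]
\end{lemma}

\begin{proof}
If $y=(t,z)$ and $t>0$, then $|y|\leq t+|z|^2/(2t)$ and
$g(|y|)/g(t)\geq(1+|z|^2/t^2)^{-\gamma/2}\geq e^{-\gamma|z|^2/(2t^2)}$. Hence
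\[
f(t,z)\geq e^{-mt}g(t)\exp\Big(-\frac{|z|^2}{2}\Big(\frac mt+\frac{\gamma}{t^2}\Big)\Big).
\]
Take $t=r\xi$ with $0<\xi\leq1$, and put $\sigma=r/(m+\gamma)$. Then $m/t+\gamma/t^2\leq1/(\sigma\xi^2)$, because
$r\geq1$, and $g(t)\geq g(r)\xi^{\rho_1-d}$ for both choices of $g$. Therefore
\begin{equation}\label{eq:gauss}
f(r\xi,z)\geq(2\pi\sigma)^\nu g(r)\,e^{-mr\xi}\,\xi^{\rho_1-1}\,q_{\sigma\xi^2}(z).
\end{equation}
Let $n\geq2$. In \eqref{eq:nfold} keep only those $y_j=(r\xi_j,z_j)$ for which $\xi=(\xi_1,\dots,\xi_n)$ lies in the
simplex $\Delta=\{\xi:\xi_j>0,\ \sum_j\xi_j=1\}$, and apply \eqref{eq:gauss} to each factor. The exponentials
multiply to $e^{-mr}$. Since $\sum_jz_j=0$ and $\sum_j\xi_j^2\leq1$, the Gaussians integrate to
$q_{\sigma\sum_j\xi_j^2}(0)\geq(2\pi\sigma)^{-\nu}$. Thus
\[
f^{n\star}(x)\geq f(x)\big((2\pi\sigma)^\nu r\,g(r)\big)^{n-1}
\int_\Delta(\xi_1\cdots\xi_n)^{\rho_1-1}\,d\xi_1\cdots d\xi_{n-1}.
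\]
This is Dirichlet's integral, which equals $b_n(\rho_1)$. Finally,
$(2\pi\sigma)^\nu r\,g(r)=(2\pi/(m+\gamma))^\nu r^\rho$.
\end{proof}

\section{Applications}

\subsection{Estimates of $f^{n\star}$ and $p_\lambda$}\label{sec:main}
The generalized Bessel (Wright) function with second parameter zero is
\[
\phi(a,0;t)=\sum_{n=1}^\infty\frac{t^n}{\Gamma(an)\,n!},\qquad a,t>0.
\]
With $M_2$ and $D_2$ as above, put
\[
D_1=1\wedge\Big(\frac{2\pi}{m+\gamma}\Big)^\nu,\qquad \kappa_1=D_1\Gamma(\rho_1),\qquad \kappa_2=D_2\Gamma(\rho).
\]

\begin{theorem}\label{th:main}
Let $d\geq1$, let $f$ be as in \eqref{eq:f}, and let $|x|\geq1$.
\begin{itemize}
\item[(1)] For every $n\in\N$,
\[
D_1^{n-1}\frac{\Gamma(\rho_1)^n}{\Gamma(\rho_1n)}\leq\frac{f^{n\star}(x)}{f(x)|x|^{\rho(n-1)}}
\leq D_2^{n-1}\frac{\Gamma(\rho)^n}{\Gamma(\rho n)}+\frac{2M_2n(M_2+\kappa_2)^{n-1}}{D_2|x|^\rho}.
\]
In particular, the lower and upper limits of this ratio as $|x|\to\infty$ lie between $D_1^{n-1}b_n(\rho_1)$ and
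$D_2^{n-1}b_n(\rho)$.
\item[(2)] For every $\lambda>0$,
\[
\phi\big(\rho_1,0;\kappa_1\lambda|x|^\rho\big)\leq
\frac{p_\lambda(x)}{e^{-\lambda\norm{f}_1}e^{-m|x|}|x|^{-\frac{d+1}{2}}}
\leq e^{M_2\lambda}\phi\big(\rho,0;\kappa_2\lambda|x|^\rho\big).
\]
\end{itemize}
\end{theorem}

\begin{proof}
The lower bound in (1) is Lemma \ref{lem:lower}. We insert it into \eqref{eq:p} and use $D_1\leq1$ and
$f(x)r^{-\rho}=e^{-mr}r^{-(d+1)/2}$. This gives the lower bound in (2).

Theorem \ref{th:binomial} and Lemma \ref{lem:upper} yield
\begin{equation}\label{eq:sum}
\frac{f^{n\star}(x)}{f(x)}\leq\frac{1}{D_2r^\rho}\sum_{i=1}^n\binom ni M_2^{n-i}
\frac{(\kappa_2r^\rho)^i}{\Gamma(\rho i)}.
\end{equation}
Divide by $r^{\rho(n-1)}$. The term $i=n$ becomes $D_2^{n-1}b_n(\rho)$. For $i<n$ we have
$r^{\rho(i-n)}\leq r^{-\rho}$, $\binom ni\leq n\binom{n-1}{i}$ and $\Gamma(\rho i)\geq1/2$, so by the binomial
formula these terms add up to at most the remainder in (1). Next, multiply \eqref{eq:sum} by $\lambda^n/n!$ and sum
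over $n$. On the right we get the Cauchy product of the series for $e^{M_2\lambda}$ and
$\phi(\rho,0;\kappa_2\lambda r^\rho)$, divided by $D_2r^\rho$. As $D_2\geq1$, the upper bound in (2) follows.
\end{proof}

\begin{remark}
Theorem \ref{th:main} contains \cite[Theorem 4.10]{BK}, constants included. The upper bounds are identical
($\rho$ is called $\rho_2$ there). The lower bounds in \cite{BK} have a constant $D_1'\leq1/2$ in place of $D_1$,
and we check that $D_1'\leq D_1$. For $d=1$ we have $D_1=1$. For $d\geq2$,
\[
D_1'=\frac{e^{-mr_0}}{4\nu}\Big(1\wedge\frac{4^\nu}{C_3\pi^{\nu-1}\Gamma(\nu)}\Big)
\leq\frac{(4/\pi)^\nu e^{-m}2^{-\gamma}}{\Gamma(\nu+1)},
\]
where $r_0>1$, and $C_3\geq2^\gamma$ is the doubling constant of $g$. Take $a=2(m+\gamma)/\pi^2$, so that
$e^a\leq e^m2^\gamma$. Since $\Gamma(\nu+1)\geq\int_a^\infty s^\nu e^{-s}\,ds\geq a^\nu e^{-a}$, we obtain
$D_1'\leq(4/(\pi a))^\nu=(2\pi/(m+\gamma))^\nu$.

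When $d=1$ and $g(r)=r^{-\gamma}$, we have $D_1=D_2=1$ and $\rho_1=\rho$. Thus the exact limit in
\cite[Theorem 4.3]{BK} is included as well.
\end{remark}

\subsection{Matching exponents}\label{sec:match}
In this section $c$ stands for positive constants which depend only on $d,m,\gamma$ and may change from one
occurrence to the next.

\begin{theorem}\label{th:match}
Let $f$ be as in \eqref{eq:f}. There are $c_1,c_2>0$ such that
\begin{equation}\label{eq:match}
c_1^{n-1}\Big(1+\frac{|x|}{n}\Big)^{\rho(n-1)}\leq\frac{f^{n\star}(x)}{f(x)}
\leq c_2^{n-1}\Big(1+\frac{|x|}{n}\Big)^{\rho(n-1)},\qquad |x|\geq1,\ n\in\N.
\end{equation}
Consequently, Theorem \ref{th:main} remains true with $\rho_1=\rho$, for a suitable $D_1\in(0,1]$.
\end{theorem}

\begin{proof}
We may assume that $n\geq2$, so that factors $c^n$ and $c^{n-1}$ are interchangeable. Put $\ell=1+r/n$.

For the upper bound, let $\varepsilon=m/(2\ell)$, $\theta=m-\varepsilon\geq m/2$ and $F(t,z)=e^{\theta t}f(t,z)$.
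Then $F(y)\leq g(|y|)$. Among $n$ vectors with sum $x$, at least one has length $r/n$ or more. Hence, by
\eqref{eq:nfold} for $F$,
\[
e^{\theta r}f^{n\star}(x)=F^{n\star}(x)\leq n\,g(r/n)\norm{F}_1^{n-1}\leq n^{1+\gamma}g(r)\norm{F}_1^{n-1}.
\]
On the sphere of radius $s$ we have $F\leq s^{-\gamma}e^{-\varepsilon s}e^{-\theta s(1-\cos\alpha)}$, where $\alpha$
is the angle with $x$. Since $1-\cos\alpha\geq2\alpha^2/\pi^2$, the mean of the last factor over the sphere is at
most $cs^{-\nu}$. So $\norm{F}_1\leq c\int_0^\infty e^{-\varepsilon s}s^{\rho-1}\,ds=c\,\ell^\rho$. It remains to
note that $n^{1+\gamma}e^{\varepsilon r}\leq c^n$.

For the lower bound, restrict \eqref{eq:nfold} by requiring that $y_1+\dots+y_j\in jx/n+Q$ for $1\leq j<n$, where
\[
Q=\{(t,z):|t|\leq\ell/4,\ |z|\leq\sqrt\ell\},\qquad |Q|=c\,\ell^{\nu+1}.
\]
Then each $y_j=(t_j,z_j)$, $1\leq j\leq n$, satisfies $\ell/2\leq t_j+1\leq3\ell/2$ and $|z_j|^2\leq4\ell$, so
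\[
|y_j|\leq1+|(t_j+1,z_j)|\leq t_j+2+\frac{|z_j|^2}{2(t_j+1)}\leq t_j+6\leq7\ell.
\]
As $\sum_jt_j=r$ and $\ell\leq2r$, this gives
\[
f^{n\star}(x)\geq|Q|^{n-1}e^{-mr-6mn}(7\ell)^{-\gamma n}\geq c^ne^{-mr}\ell^{-\gamma}\ell^{\rho(n-1)}
\geq c^nf(x)\,\ell^{\rho(n-1)}.
\]

By Stirling's formula, $b_n(\rho)$ equals $n^{-\rho(n-1)}$ up to factors $c^{n-1}$. Since $\ell\geq r/n$, we obtain
the lower bound of Theorem \ref{th:main}(1) with $\rho_1=\rho$. The one in (2) follows by summation, as before.
\end{proof}

\begin{remark}
The proof of \eqref{eq:match} uses none of the preceding estimates, and it gives all of Theorem \ref{th:main} apart
from the values of the constants. For the lower bounds, note that $b_n(\rho)\geq b_n(\rho_1)$ by Dirichlet's
integral. For the upper bounds, \eqref{eq:match} and Stirling's formula give
$f^{n\star}(x)/f(x)\leq c^{n-1}\big(1+b_n(\rho)r^{\rho(n-1)}\big)$ for $n\geq2$. This is at most the sum of the
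terms $i=1$ and $i=n$ in \eqref{eq:sum}, once $M_2$ and $D_2$ are large enough.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AIOV}
Y.~Aoun, D.~Ioffe, S.~Ott, Y.~Velenik,
\emph{Non-analyticity of the correlation length in systems with exponentially decaying interactions},
Comm. Math. Phys. 386 (2021); arXiv:2011.09802.

\bibitem{BK}
M.~Baraniewicz, K.~Kaleta,
\emph{Exponential densities and compound Poisson measures},
Math. Nachr. 296 (2023), no.~11; arXiv:2206.02258. Statement numbers refer to the arXiv text.

\bibitem{GKPZ}
A.~Grigor'yan, Yu.~Kondratiev, A.~Piatnitski, E.~Zhizhina,
\emph{Pointwise estimates for heat kernels of convolution-type operators},
Proc. London Math. Soc. 117 (2018); arXiv:1707.06709.

\bibitem{Jones}
B.~F.~Jones, Jr.,
\emph{Lipschitz spaces and the heat equation},
J. Math. Mech. 18 (1968), 379--409.

\bibitem{KP}
K.~Kaleta, D.~Ponikowski,
\emph{On directional convolution equivalent densities},
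Electron. J. Probab. 27 (2022); arXiv:2109.06336.

\bibitem{KS17}
K.~Kaleta, P.~Sztonyk,
\emph{Small-time sharp bounds for kernels of convolution semigroups},
J. Anal. Math. 132 (2017), 355--394.

\bibitem{Kl89}
C.~Kl\"uppelberg,
\emph{Subexponential distributions and characterizations of related classes},
Probab. Theory Related Fields 82 (1989), 259--269.

\end{thebibliography}

\end{document}
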